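\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\pp{\mathbf{p}}
\newcommand\uu{\mathbf{u}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\eps{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{lemma}{section}

\title[Listing rational points]{Listing the rational points of bounded height on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a deterministic algorithm which lists the rational points of height at most $B$, outside the lines, on any non-singular surface of degree $d\geq3$ in $\PP^3$. It runs in time $O(B^{3/\sqrt d+\eps}+B^{1+\eps})$ and uses polynomial space. This attains the exponent $3/\sqrt d$ predicted heuristically by Elkies. We deduce it from a covering result for projective varieties of arbitrary dimension.
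\end{abstract}

\maketitle

\section{Introduction}

Write each point $x\in\PP^n(\QQ)$ with coprime integer coordinates, and let $H(x)$ be the largest of their absolute values. For $X\subset\PP^n$ and $B\geq2$ put
$$X(B)=\{x\in X(\QQ):H(x)\leq B\}.$$
The search for solutions of a diophantine equation and the numerical study of Manin's conjecture both lead to the same question: how quickly can $X(B)$ be listed?

For a surface of degree $d$ in $\PP^3$, solving for one coordinate takes time $B^{3+\eps}$. If the equation has the shape $f(x_0,x_1)=g(x_2,x_3)$, then sorting or hashing reduces this to $B^{2+\eps}$; see \cite{Ber01} and \cite{EJ06}. Elkies \cite{Elk00} introduced a general method, in which the variety is cut into small pieces and a lattice is reduced for each piece. It gives the running time $B^{2/d+\eps}$ for curves of degree $d$. For surfaces his analysis is heuristic, and it leads to the exponent $3/\sqrt d$. The difficulty is that lattice reduction only places the points of each piece on an auxiliary curve, which must then be searched in turn.

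We show that the exponent $3/\sqrt d$ can be attained. Throughout, $\lambda\geq2$ denotes the number of bits in the input, which consists of the integer $B$ and the equations of the variety.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $\eps>0$. There is a deterministic algorithm with the following property. Given $B$ and a non-singular surface $S\subset\PP^3$ of degree $d$ over $\QQ$, it lists $U(B)$, where $U$ is the complement of the lines on $S$. It runs in time
$$O\big((B^{3/\sqrt d+\eps}+B^{1+\eps})\lambda^A\big)$$
and space $O(\lambda^A)$. Here $A$ and the implied constants depend only on $d$ and $\eps$.
\end{theorem}

The exponent is $\sqrt3$ for cubic surfaces. It is $3/2$ for quartic surfaces, such as Euler's surface $x_0^4+x_1^4+x_2^4=x_3^4$, and it is less than $1.342$ for the equation $x_0^5+x_1^5=x_2^5+x_3^5$. We know of no earlier algorithm with a proven exponent below $2$ for all non-singular cubic or quartic surfaces.

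The lines have to be removed, since a rational line carries $\gg B^2$ points. Similarly a conic with a rational point carries $\gg B$ points. Thus for $d\geq9$ the exponent in Theorem \ref{thm:main} is best possible on surfaces containing such a conic. The implied constants are very large, and we make no claim that the algorithm is practical.

There is a version in every dimension, for varieties which may be singular.

\begin{theorem}\label{thm:general}
Fix $n,d\geq1$, $0<\eta\leq2$ and $\eps>0$. There is a deterministic algorithm with the following property. Given $B$ and a variety $X\subset\PP^n$ over $\QQ$ of degree $d$ and dimension $m$, it runs in time $O(B^{m\eta+\eps}\lambda^A)$ and space $O(\lambda^A)$, and lists a subset of $X(B)$. This subset contains every $x\in X(B)$ such that
\begin{equation}\label{eq:degree}
\deg Z\geq\Big(\frac{k+1}{k\eta}\Big)^k
\end{equation}
for all subvarieties $Z\subset X$ of dimension $k\geq1$ through $x$. Here $A$ and the implied constants depend only on $n,d,\eta$ and $\eps$.
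\end{theorem}

The least $\eta$ for which $X$ itself satisfies \eqref{eq:degree} gives the exponent $(m+1)/d^{1/m}$, which is what Elkies's heuristic yields in dimension $m$. The choice $\eta=1$ is also useful. A variety which then violates \eqref{eq:degree} is a line, or has dimension at least $2$ and degree at most $2$, so it is a union of lines over $\overline\QQ$. Hence on any projective variety of dimension $m$, the points of height at most $B$ lying on no line can be found in time $B^{m+\eps}$.

These results are algorithmic counterparts of bounds coming from the determinant method, which was introduced by Bombieri and Pila \cite{BP89} and given a $p$-adic form by Heath-Brown \cite{HB02}. Heath-Brown's argument can be made effective by lattice reduction. Searching each auxiliary curve separately then gives the exponent $3/\sqrt d+2/(d-1)$ away from curves of degree at most $d-2$, and this exceeds $2$ when $d\leq4$. Salberger \cite{Sal23} removed the second term from the counting problem, proving that $\#U(B)\ll B^{3/\sqrt d+\eps}+B^{1+\eps}$. However, his proof uses auxiliary forms whose degree is a power of $B$. To find them by lattice reduction, one would need lattices whose rank is as large as our whole running time.

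We take from Salberger the use of squarefree moduli, and the idea of comparing the auxiliary varieties attached to moduli which differ in one prime. Our auxiliary forms all have bounded degree, and we construct them in the manner of Coppersmith \cite{Cop97} and Elkies. The forms of large degree are replaced by an exchange argument.

Fix a rational point and a modulus, and exchange the prime factors of the modulus for new primes, one at a time. If the auxiliary variety through the point changes at some step, then we intersect the two varieties, at the cost of knowing the point modulo one extra prime. If it never changes, then it was determined before the new primes were chosen. A non-singular point of it is therefore likely to remain non-singular modulo all of them, and the same congruences can be used again to cut the variety down. In either case the dimension drops at almost no cost.

Section \ref{sec:cover} contains this argument and the proof of Theorem \ref{thm:general}. In Section \ref{sec:curves} we collect some facts about curves of low degree on surfaces, and in Section \ref{sec:proof} we prove Theorem \ref{thm:main}.

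\textbf{Notation}: A \emph{variety} is a closed subset of $\PP^n$ which is defined and irreducible over $\QQ$, and components are taken over $\QQ$. The lines in Theorem \ref{thm:main} are taken over $\overline\QQ$. We write $I(Z)$ for the homogeneous ideal of $Z$, and $|\cdot|$ and $\|\cdot\|$ for the maximum and Euclidean norms.

\subsection{Computing with varieties}

Time is measured in bit operations. Output is written to a separate tape which does not count towards the space, and an item may be listed more than once.

The ideal of a variety $Z\subset\PP^n$ of degree $e$ is generated by forms of degree at most some $D(n,e)$. Indeed, $Z$ is cut out by forms of degree $e$, and the radical of the ideal they generate has generators of bounded degree \cite{Sei74}. For each $N\leq D(n,e)$, take the reduced echelon basis of the degree $N$ part of $I(Z)$ and clear denominators minimally. We call the resulting integer forms the \emph{standard equations} of $Z$. They depend only on $Z$, and varieties will always be stored in this way.

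\begin{lemma}\label{lem:components}
Fix $n$ and $D$. Given integer forms of degree at most $D$ in $n+1$ variables, one can compute in deterministic polynomial time the dimension, degree and standard equations of each component of their zero set in $\PP^n$. The number of components and their degrees are $O_{n,D}(1)$.
\end{lemma}
\begin{proof}
The last assertion is B\'ezout's inequality. Chistov's algorithm \cite{Chi86} computes a generic point of each component, and it runs in polynomial time when $n$ and $D$ are fixed. The forms of any bounded degree which vanish at such a point are found by linear algebra. This gives the standard equations and the Hilbert polynomial.
\end{proof}

\section{A covering problem}\label{sec:cover}

Let $B\geq2$ and $Q\geq1$ be integers, and put
$$\eta(k,e)=\frac{k+1}{k\,e^{1/k}}.$$
For a rational plane in $\PP^3$, let $L$ be the Euclidean length of a primitive integer normal vector. For a non-singular conic $Z\subset\PP^3$, let $L(Z)$ be the value of $L$ for the plane which it spans. We say that a variety $Z$ of dimension $k\geq1$ and degree $e$ is \emph{tame} if one of the following holds:
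\begin{enumerate}[(i)]
\item $Q\geq B^{\eta(k,e)}$;
\item $Z$ is a non-singular conic in $\PP^3$ and $Q\geq B/L(Z)^{1/3}$.
\end{enumerate}
The second alternative is needed only for cubic surfaces.

\begin{theorem}\label{thm:cover}
Fix $n,d\geq1$ and $\eps>0$. There is a deterministic algorithm with the following property. Given a variety $X\subset\PP^n$ of dimension $m$ and degree at most $d$, and integers $B\geq2$ and $1\leq Q\leq B^3$, it lists subvarieties of $X$ of degree $O(1)$, each with standard equations of size $O(\lambda^A)$. For every $x\in X(B)$, either $\{x\}$ is listed, or $x$ lies on a listed variety of positive dimension which is not tame.

The algorithm runs in time $O(Q^mB^\eps\lambda^A)$ and space $O(\lambda^A)$. Here $A$ and the implied constants depend only on $n,d$ and $\eps$.
\end{theorem}

\subsection{Regular residue classes}

Let $Z\subset\PP^n$ be a variety of dimension $k$. We say that $Z$ is \emph{regular} at $\xi\in\PP^n(\FF_p)$ if its standard equations vanish at $\xi$, and their Jacobian matrix at $\xi$ has rank at least $n-k$.

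Suppose that this holds and that $\xi_0=1$, say. By Euler's identity, the column of derivatives with respect to $x_0$ is a combination of the other columns. So after renumbering the coordinates, there are standard equations $f_1,\ldots,f_{n-k}$ with
\begin{equation}\label{eq:minor}
\det\Big(\frac{\partial f_i}{\partial x_{k+j}}(\xi)\Big)_{1\leq i,j\leq n-k}\neq0 .
\end{equation}

\begin{lemma}\label{lem:regular}
Let $n$ and $\deg Z$ be bounded, and let the standard equations of $Z$ occupy $\mu$ bits.
\begin{enumerate}[(a)]
\item $Z$ is regular at $O(p^k)$ points of $\PP^n(\FF_p)$.
\item If $x\in Z(B)$ is a non-singular point of $Z$, then $Z$ is regular at $x\bmod p$ for all but $O(\mu+\log B)$ primes $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $O(1)$ choices of equations and coordinates in \eqref{eq:minor}. Fix one, and fix $\xi_1,\ldots,\xi_k$. Then $(\xi_{k+1},\ldots,\xi_n)$ is an isolated solution of $n-k$ equations of bounded degree in $n-k$ unknowns. B\'ezout's inequality gives (a).

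For (b), the standard equations generate $I(Z)$, so some Jacobian minor of size $n-k$ is non-zero at $x$. It is an integer with $O(\mu+\log B)$ bits, and only its prime factors need be excluded.
\end{proof}

A \emph{class} is a pair $(T,\xi)$, where $T$ is a finite set of primes and $\xi=(\xi_p)_{p\in T}$ with $\xi_p\in\PP^n(\FF_p)$. Its \emph{modulus} is $q=\prod_{p\in T}p$. A rational point \emph{belongs} to the class if it reduces to $\xi_p$ for each $p\in T$. We say that $Z$ is regular at the class if it is regular at each $\xi_p$.

\subsection{Auxiliary forms}

\begin{lemma}\label{lem:lattice}
Let $Z$ be a variety of dimension $k\geq1$ which is regular at a class $(T,\xi)$ of modulus $q$. Let $G_1,\ldots,G_h$ be integer forms of degree $N$ which are linearly independent modulo $I(Z)$. Let $B_1,\ldots,B_h$ be positive rational numbers with $|G_i(x)|\leq B_i$ for all $x\in Z(B)$. Let $t\geq1$ be an integer and put $w=\binom{t+k}{k+1}$.

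For bounded $n,\deg Z,N$ and $t$, one can compute in polynomial time an integer form $g\notin I(Z)$ of degree $N$ with the following property. If
\begin{equation}\label{eq:condition}
q^{\,t-w/h}>2^h(B_1\cdots B_h)^{1/h},
\end{equation}
then $g$ vanishes at every point of $Z(B)$ which belongs to $(T,\xi)$.
\end{lemma}
\begin{proof}
Let $p\in T$, and arrange that \eqref{eq:minor} holds at $\xi_p$. Choose integers $a_i$ with $\xi_p=(1:a_1:\cdots:a_n)$ and $0\leq a_i<p$. Consider the finite local ring
$$R_p=\ZZ[z_1,\ldots,z_k]/(p,z_1,\ldots,z_k)^t.$$
The coefficient of a monomial of degree $j<t$ is defined modulo $p^{t-j}$. Since
$$\sum_{j=0}^{t-1}(t-j)\binom{j+k-1}{k-1}=w,$$
we have $\#R_p=p^w$. By Hensel's lemma there is a unique vector
$$y_p=(1,a_1+z_1,\ldots,a_k+z_k,y_{k+1},\ldots,y_n)\in R_p^{n+1}$$
which reduces to $\xi_p$ and satisfies $f_1=\cdots=f_{n-k}=0$. It is found by $t$ steps of Newton iteration.

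Let $x\in Z(B)$ reduce to $\xi_p$. Sending $z_i$ to $x_i/x_0-a_i\in p\ZZ_p$ defines a homomorphism $R_p\to\ZZ/p^t\ZZ$. By the uniqueness in Hensel's lemma, it takes $y_p$ to $x/x_0$. Hence for any integer form $g$,
\begin{equation}\label{eq:divides}
g(y_p)=0\quad\Longrightarrow\quad p^t\mid g(x).
\end{equation}

Now let $\Lambda$ be the kernel of the homomorphism
$$\ZZ^h\to\prod_{p\in T}R_p,\qquad c\mapsto\Big(\sum_ic_iG_i(y_p)\Big)_{p\in T}.$$
It has index at most $q^w$, and a basis is found by integer linear algebra. We scale the $i$th coordinate by $B_i$ and apply the LLL algorithm \cite{LLL82}. In a lattice of rank $h$ and determinant $\Delta$, this finds a non-zero vector of length at most $2^{(h-1)/4}\Delta^{1/h}$. We obtain a non-zero $c\in\Lambda$ with
$$\sum_i|c_i|B_i\leq2^h(q^wB_1\cdots B_h)^{1/h}.$$
Put $g=\sum c_iG_i$, so that $g\notin I(Z)$. If $x\in Z(B)$ belongs to the class, then $q^t\mid g(x)$ by \eqref{eq:divides}. Under \eqref{eq:condition} we also have $|g(x)|<q^t$, and so $g(x)=0$.
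\end{proof}

\begin{lemma}\label{lem:aux}
Fix $n,E\geq1$ and $\delta>0$. There is a constant $C$ for which the following holds. Let $Z\subset\PP^n$ be a variety of positive dimension and degree at most $E$, which is regular at a class of modulus $q$. Then one can compute in polynomial time one or two forms of bounded degree, not in $I(Z)$. If $Z$ is tame and $q\geq CQB^\delta$, then one of them vanishes at every point of $Z(B)$ which belongs to the class.
\end{lemma}
\begin{proof}
Let $Z$ have dimension $k$ and degree $e$, and write $\eta=\eta(k,e)$. For $N>e$, let $G_1,\ldots,G_h$ be monomials forming a basis for the forms of degree $N$ modulo $I(Z)$. Then
$$h\geq\sum_{i=0}^{e-1}\binom{N-i+k}{k}\geq\frac{e(N-e)^k}{k!}.$$
This is clear if $k=n$. Otherwise a general linear projection maps $Z$ onto a hypersurface of degree $e$ in $\PP^{k+1}$. The coordinate ring of this hypersurface embeds in that of $Z$, and the sum is its Hilbert function.

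Take $t=\lfloor e^{1/k}N\rfloor$ and $B_i=B^N$. As $N\to\infty$ we have
$$t-\frac wh\geq t-\frac{(t+k)^{k+1}}{(k+1)e(N-e)^k}=\Big(\frac1\eta+o(1)\Big)N.$$
Fix $N=N(k,e,\delta)$ such that $t-w/h\geq N/(\eta+\delta)$. If $Z$ satisfies (i), then $q\geq CB^{\eta+\delta}$. Hence
$$q^{\,t-w/h}\geq C^{N/(\eta+\delta)}B^N,$$
and \eqref{eq:condition} holds for large $C$, since $h$ is bounded. Lemma \ref{lem:lattice} gives the first form.

If $Z$ is a non-singular conic in $\PP^3$, we compute a second form. The integer vectors in its plane form a primitive lattice of rank $3$ and determinant $L=L(Z)$. An LLL-reduced basis $b_1,b_2,b_3$ satisfies
$$L\leq\|b_1\|\|b_2\|\|b_3\|\leq2^{3/2}L.$$
Extend it to a basis of $\ZZ^4$, and let $G_1,G_2,G_3$ be the first three coordinate functions. They are independent modulo $I(Z)$, because $Z$ spans the plane. For $x\in Z(B)$ we have $\|x\|\leq2B$, so Cramer's rule and Hadamard's inequality give
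$$|G_i(x)|\leq\frac{2^{3/2}\|x\|}{\|b_i\|}\leq\frac{6B}{|b_i|}=:B_i.$$
Thus $B_1B_2B_3\leq(12B)^3/L$. With $t=2$ we have $w=h=3$, and \eqref{eq:condition} holds once $q>96B/L^{1/3}$. This is the case if $Z$ satisfies (ii) and $C>96$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cover}}

We use induction on $m$. If $m=0$ we list $X$. Otherwise we first apply the algorithm to the components of the singular locus of $X$. It remains to deal with the non-singular points of $X$.

Choose $\delta\leq\eps/(n^2+4n+1)$ with $1/\delta$ a positive integer, and put $r_0=3/\delta+n+2$. Let $s$ be an integer with $2\leq s\leq3/\delta+2$, to be specified below.

To each class $(T,\xi)$ with $\#T\leq r_0$ we attach finite families $\cF_j(T,\xi)$ of subvarieties of $X$, for $0\leq j\leq m$. Put $\cF_0=\{X\}$. We obtain $\cF_{j+1}$ by adding to $\cF_j$ the components of the following sets:
\begin{enumerate}[(A)]
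\item the singular locus of $Z$, for each $Z\in\cF_j$;
\item $Z\cap Z'$, for all $Z,Z'\in\cF_j$;
\item $Z\cap\{g=0\}$, whenever $Z\in\cF_j$ has positive dimension and is regular at the restriction of $\xi$ to a set $T'\subset T$ of $s$ primes, and $g$ is a form computed by Lemma \ref{lem:aux} from $Z$ and this restricted class.
\end{enumerate}
The family $\cF_j(T,\xi)$ can only grow when the class is extended to a larger set of primes.

By induction on $j$, each family consists of $O(1)$ varieties of degree at most some $E=O(1)$. Let $C$ be the corresponding constant in Lemma \ref{lem:aux}. Suppose that the primes of $T$ are at most $4^\lambda$. Then Lemmas \ref{lem:components} and \ref{lem:aux} show that the families can be computed in time $\lambda^{O(1)}$. In particular the standard equations of their members have size $\lambda^{O(1)}$. So there is a number $\beta=\lambda^{O(1)}$ which bounds the number of exceptional primes in Lemma \ref{lem:regular}(b), for every such member $Z$ and every non-singular point $x\in Z(B)$.

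We now choose the parameters. Define positive constants by
$$c_0=1,\qquad c_{j+1}=\frac{c_j^{2^{r_0}}}{2r_0}.$$
Let $M$ be a fixed power of $\lambda$, so large that
\begin{equation}\label{eq:M}
M\geq2\beta,\qquad \frac{r_0^2+r_0\beta}{M/2}\leq\frac12c_n^{2^{r_0}}.
\end{equation}
Put $P=\lceil B^\delta\rceil+M^2$. By padding the input we may assume that $\lambda$ exceeds any given constant. Then $P\geq C$ and $2P\leq4^\lambda$, and the interval $(P,2P]$ contains at least $M$ primes. Let $\cP$ consist of the first $M$ of them. Finally let $s\geq2$ be least such that $P^{s-2}\geq Q$. Then $s\leq3/\delta+2$, and
\begin{equation}\label{eq:s}
CQB^\delta\leq P^s\leq QP^3.
\end{equation}

\medskip
\noindent\textbf{The algorithm.} \emph{Run through all classes $(T,\xi)$ at which $X$ is regular, with $T\subset\cP$ and $\#T\leq s+m$. For each of them, list the members of $\cF_m(T,\xi)$.}
\medskip

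There are $\lambda^{O(1)}$ sets $T$. By Lemma \ref{lem:regular}(a) and \eqref{eq:s}, the number of classes for each $T$ is
$$\ll P^{m(s+m)}\leq Q^mP^{m(m+3)}.$$
We generate them by nested loops, one for each $p\in T$. Each loop runs over $\PP^n(\FF_p)$ and skips the points at which $X$ is not regular. This costs an extra factor $O(P^{n+1})$ in time, and needs only polynomial space. The primes themselves are found by trial division. Since $P\ll B^\delta\lambda^{O(1)}$, our choice of $\delta$ gives the stated running time.

It remains to prove that the algorithm is correct. Fix a non-singular point $x\in X(B)$, and suppose that every listed variety of positive dimension through $x$ is tame. We must show that $\{x\}$ is listed.

Let $\cP_x$ be the set of $p\in\cP$ for which $X$ is regular at $x\bmod p$. Then $\#\cP_x\geq M/2$ by \eqref{eq:M}. For a tuple $\pp$ of at most $s+m$ primes from $\cP_x$, write $\cF_j(\pp)$ for the family attached to the set of entries of $\pp$ and the reductions of $x$. All members of these families are listed. Define
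$$\cA_j=\{\pp\in\cP_x^{s+j}:\text{ some }Z\in\cF_j(\pp)\text{ contains $x$ and has }\dim Z\leq m-j\}.$$

\begin{lemma}\label{lem:exchange}
For $0\leq j\leq m$, the set $\cA_j$ has density at least $c_j$ in $\cP_x^{s+j}$.
\end{lemma}
\begin{proof}
The case $j=0$ is clear. Assume the result for some $j<m$, and put $r=s+j\leq r_0$. For each $\pp\in\cA_j$ fix a variety $Z(\pp)$ as in the definition of $\cA_j$.

Choose $\pp,\pp'\in\cP_x^r$ independently and uniformly at random, and put
\begin{align*}
\pp^{(i)}&=(p_1',\ldots,p_i',p_{i+1},\ldots,p_r)&&(0\leq i\leq r),\\
\uu^{(i)}&=(p_1',\ldots,p_i',p_i,p_{i+1},\ldots,p_r)&&(1\leq i\leq r).
\end{align*}
Thus $\pp^{(0)}=\pp$ and $\pp^{(r)}=\pp'$. The tuple $\uu^{(i)}$ is uniformly distributed in $\cP_x^{r+1}$, and it contains the entries of both $\pp^{(i-1)}$ and $\pp^{(i)}$.

Consider the $2^r$ tuples formed by choosing $p_i$ or $p_i'$ in each position. By $r$ applications of the Cauchy--Schwarz inequality, they all lie in $\cA_j$ with probability at least $c_j^{2^r}$. In particular, this is a lower bound for the probability that every $\pp^{(i)}$ lies in $\cA_j$.

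From this event we remove two sets of pairs. The first consists of those for which $\pp'$ has a repeated entry. The second consists of those for which $x$ is a non-singular point of $Z(\pp)$, but $Z(\pp)$ is not regular at $x\bmod p_i'$ for some $i$. Since $Z(\pp)$ is independent of $\pp'$, the probability removed is at most $(r^2+r\beta)/\#\cP_x$. By \eqref{eq:M}, the remaining pairs have probability at least $\frac12c_j^{2^{r_0}}$.

We claim that for each remaining pair, some $\uu^{(i)}$ lies in $\cA_{j+1}$. Write $Z_i=Z(\pp^{(i)})$. The claim is clear if some $Z_i$ has dimension less than $m-j$. So assume that they all have dimension $m-j\geq1$.

Suppose first that $Z_{i-1}\neq Z_i$ for some $i$. Both varieties lie in $\cF_j(\uu^{(i)})$. As they are irreducible and of the same dimension, their intersection has smaller dimension. It contains $x$, so $\uu^{(i)}\in\cA_{j+1}$ by (B).

Suppose instead that all the $Z_i$ are equal to one variety $Z$. Then
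$$Z=Z(\pp')\in\cF_j(\uu^{(r)}).$$
If $x$ is a singular point of $Z$, then $\uu^{(r)}\in\cA_{j+1}$ by (A). Otherwise we use the equality $Z=Z(\pp)$. It shows that $Z$ is regular at the reductions of $x$ modulo the distinct primes $p_1',\ldots,p_s'$. Their product is at least $CQB^\delta$ by \eqref{eq:s}, and $Z$ is tame by assumption. Hence one of the forms $g\notin I(Z)$ given by Lemma \ref{lem:aux} vanishes at $x$. Therefore $\uu^{(r)}\in\cA_{j+1}$ by (C), and the claim is proved.

It follows that $r$ times the density of $\cA_{j+1}$ is at least $\frac12c_j^{2^{r_0}}$, which completes the induction.
\end{proof}

In particular $\cA_m$ is not empty, so $x$ lies on a listed variety of dimension zero. This variety is irreducible over $\QQ$, and so it equals $\{x\}$. This proves Theorem \ref{thm:cover}. \qed

\subsection{Proof of Theorem \ref{thm:general}}

Fix a rational number $\eta'\leq3$ with $\eta\leq\eta'\leq\eta+\eps/2n$. Apply Theorem \ref{thm:cover} with $Q=\lceil B^{\eta'}\rceil$ and with $\eps/2$ in place of $\eps$. Retain only the listed varieties which are rational points of height at most $B$.

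Condition \eqref{eq:degree} says that $\eta(k,\deg Z)\leq\eta$, and so it implies that $Z$ is tame. Every point described in the theorem is therefore retained. \qed

\section{Curves of low degree}\label{sec:curves}

From now on $S\subset\PP^3$ is a non-singular surface of degree $d\geq3$, given by an integer form $F$. To prove Theorem \ref{thm:main} we have to control the curves on $S$ which are not tame. The first result we need is due to Colliot-Th\'el\`ene \cite[Appendix]{HB02}.

\begin{lemma}\label{lem:CT}
Over $\overline\QQ$, the surface $S$ contains $O_d(1)$ irreducible curves of degree at most $d-2$.
\end{lemma}

\begin{lemma}\label{lem:lines}
For fixed $d$, one can find the rational lines on $S$ in polynomial time. One can also decide in polynomial time whether a given point of $S(\QQ)$ lies in $U$.
\end{lemma}
\begin{proof}
A line is the image of a skew-symmetric $4\times4$ matrix $\Omega\neq0$ with vanishing Pfaffian, and $\Omega$ is unique up to scalars. The line lies on $S$ if and only if $F(\Omega v)$ vanishes identically in $v$. It passes through $x$ if and only if $x\wedge\Omega=0$. These are equations of bounded degree for $\Omega\in\PP^5$, so both assertions follow from Lemma \ref{lem:components}.
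\end{proof}

\begin{lemma}\label{lem:planes}
Let $\ell\subset\PP^3$ be a rational line and let $R\geq1$. There are $O(R^2)$ rational planes containing $\ell$ with $L\leq R$, where the implied constant is absolute. They can be listed in $O(R^2)$ steps, each taking polynomial time. Moreover the sum of $L^{-1/3}$ over these planes is $O(R^{5/3})$.
\end{lemma}
\begin{proof}
The integer normal vectors of the planes through $\ell$ lie in a sublattice of $\ZZ^4$ of rank $2$. Let $a_1,a_2$ be a reduced basis. If $\|u_1a_1+u_2a_2\|\leq R$, then $|u_i|\ll R/\|a_i\|\leq R$. This proves the first two assertions. The third follows on splitting the range of $L$ into dyadic intervals.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Reduction to curves}

We may assume that $\eps<1$. Every application of Theorem \ref{thm:cover} below is made with $\eps/2$ in place of $\eps$. Whenever a rational point is produced, we output it if and only if it lies in $U(B)$. This is checked using Lemma \ref{lem:lines}.

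Fix a rational number $\eta'$ with
$$\frac3{2\sqrt d}\leq\eta'\leq\frac3{2\sqrt d}+\frac\eps4,$$
and apply Theorem \ref{thm:cover} to $S$ with $Q=\lceil B^{\eta'}\rceil$. This takes time $O(B^{3/\sqrt d+\eps}\lambda^A)$. Since $\eta(2,d)=3/(2\sqrt d)$, the surface $S$ is tame. So every point of $U(B)$ which has not yet been found lies on a listed curve $Z$ which is not tame. As $\eta(1,e)=2/e$, its degree $e$ satisfies
\begin{equation}\label{eq:lowdegree}
2\leq e<\tfrac43\sqrt d .
\end{equation}

\subsection{Surfaces of degree at least four}

For $d\geq4$ we have $\frac43\sqrt d<d-1$, so \eqref{eq:lowdegree} gives $e\leq d-2$. By Lemma \ref{lem:CT}, there are $O_d(1)$ curves on $S$ whose degree satisfies \eqref{eq:lowdegree}. We store the distinct ones as they are listed, recognising repetitions by their standard equations.

We then apply Theorem \ref{thm:cover} to each stored curve, now with $Q=B$. For this value of $Q$ the curve is tame, because $2/e\leq1$. It has no other subvariety of positive dimension, so all its points of height at most $B$ are listed. This takes time $O(B^{1+\eps}\lambda^A)$, and proves the theorem for $d\geq4$.

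\subsection{The conics on a cubic surface}

Now let $d=3$, so that \eqref{eq:lowdegree} forces $e=2$. A curve of degree $2$ which meets $U$ is not a union of lines, and hence is a non-singular conic. If such a conic $Z$ is not tame, then
$$L(Z)<(B/Q)^3\leq B^{3-3\sqrt3/2}\leq R,\qquad\text{where }R=\lceil B^{5/12}\rceil.$$
The plane spanned by $Z$ meets $S$ in $Z$ and a residual line, which is defined over $\QQ$. Thus $Z$ is a fibre of the conic bundle attached to one of the at most $27$ rational lines on $S$.

By Lemmas \ref{lem:lines} and \ref{lem:planes}, we can run through the planes with $L\leq R$ which contain such a line. For each plane we compute the residual conic by Lemma \ref{lem:components}. If it is non-singular, we apply Theorem \ref{thm:cover} to it with $Q=\lceil B/L^{1/3}\rceil$. For this value of $Q$ the conic is tame by (ii), so all its points of height at most $B$ are listed. By Lemma \ref{lem:planes}, the total time is
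$$\ll B^\eps\lambda^A\sum_{L\leq R}\Big(1+\frac B{L^{1/3}}\Big)\ll B^\eps\lambda^A\big(R^2+BR^{5/3}\big)\ll B^{61/36+\eps}\lambda^A,$$
where the sum is over the planes just described. Since $61/36<\sqrt3$, this is within the stated bound. The planes are treated one at a time, so the space remains polynomial. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
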